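\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[skip=8pt plus1pt, indent=0pt]{parskip}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Nb}{\mathbb N^\bullet}
\newcommand{\Weil}{\mathbb W\mathrm{eil}}
\newcommand{\DBun}{\mathrm{DBun}}
\newcommand{\DObj}{\mathrm{DObj}}
\newcommand{\DiffFun}{\mathbb D\mathrm{iffFun}}
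\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\strong}{\mathrm{strong}}
\newcommand{\pr}{\mathrm{pr}}

\title{Differential bundles through multiplication by monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwarz characterized the differential bundles in a tangent category $\X$ as differential functors into $\X$ from the category $\Nb$ of free $\N$-modules of finite rank. We give a short proof of this equivalence, for additive and for linear morphisms.

We read the lift of a bundle as multiplication by the generator of the dual numbers. It then determines a multiplication by every monomial of every Weil algebra, and this gives a closed formula for the functor's lineator. Naturality with respect to all morphisms of Weil algebras reduces to one identity in a pullback.

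The pullbacks in the theorem have to be understood as pullbacks preserved by the powers of the tangent functor. We show by examples that this is necessary, and we determine what holds without it.
\end{abstract}

\tableofcontents

\section{Introduction}

A \textbf{tangent category} has an endofunctor $T$ that behaves like the tangent bundle functor of smooth manifolds. The notion goes back to Rosick\'y \cite{Ros}, and we use the form given to it by Cockett and Cruttwell \cite{CC14}. The role of vector bundles is played by \textbf{differential bundles} \cite{CC18,Mac21}. These are bundles of commutative monoids $q:E\to M$ with a lift $\lambda:E\to TE$ that identifies each fibre with its own tangent spaces.

Both notions have functorial descriptions. Leung \cite{Leu} showed that a tangent structure is an action of a monoidal category of Weil algebras, so that there is a functor $T_A$ for each such algebra $A$. Garner \cite{Gar} made this into an equivalence of 2-categories. Bauer, Burke and Ching \cite{BBC} described differential objects, which are the bundles over a terminal object, as functors out of the category $\Nb$ of free $\N$-modules of finite rank. Following a suggestion of Ching, Schwarz extended this to all differential bundles (\cite[Theorem 6.3]{Sch}, see also \cite{SchT}):
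\[
\DBun_\add(\X)\simeq\DiffFun(\Nb,\X),\qquad \DBun_\lin(\X)\simeq\DiffFun_\lin(\Nb,\X).
\]
The objects on the right are functors $F:\Nb\to\X$ with a \textbf{lineator} $\alpha_{A,V}:F(A\otimes V)\to T_AF(V)$, subject to two pullback conditions.

The difficulty is to build the lineator from the lift. In \cite{Sch} it is defined by recursion over products and tensor products of Weil algebras, and its naturality is checked generator by generator in both variables. The purpose of this paper is to give a proof that needs neither the recursion nor these checks.

For a fixed additive bundle we establish two bijections
\[
\{\text{lineators}\}\ \longleftrightarrow\ \{\text{scalar multiplications}\}\ \longleftrightarrow\ \{\text{lifts}\}.
\]
A scalar multiplication assigns to each element $a$ of each Weil algebra $A$ a map $[a]:E\to T_AE$. The first bijection (Proposition \ref{prop:lineators}) holds because an additive map out of a direct sum is determined on the summands. For the second (Proposition \ref{prop:lifts}), observe that a monomial $m\neq1$ of $A$ squares to zero, so it is a morphism $\hat m$ from the dual numbers to $A$, and put $[m]=T_{\hat m}\circ\lambda$. Morphisms of Weil algebras send monomials to sums of monomials, and Lemma \ref{lem:key} deals with all such sums at once. Proposition \ref{prop:cartesian} then matches the pullback conditions, and the equivalence follows in Theorem \ref{thm:main}.

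One convention needs to be made explicit. Cockett and Cruttwell require the pullback expressing universality of the lift to be preserved by all powers of $T$. This clause is used in the proof of \cite[Proposition 5.8]{Sch}, but it is not printed in the definition of a differential bundle there, nor in the corresponding condition on lineators. We include it in both. Appendix \ref{app} shows that the theorem is false if it is omitted from either or both, and Proposition \ref{prop:weak} gives the exact statement for the definitions as printed. No hypothesis is placed on the tangent category $\X$.

\section{Tangent categories, differential bundles and differential functors}

This section recalls the definitions that occur in the theorem.

\begin{notation}
The composite $g\circ f$ is $f$ followed by $g$. The $n$-fold pullback of $q:E\to M$ is $E_n$, with projections $\pi_0,\dots,\pi_{n-1}$, and $E_0=M$. We omit the object at which a natural transformation is evaluated when it is clear, and we suppress the coherence isomorphisms of monoidal structures and actions.
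\end{notation}

\subsection{Tangent categories as $\Weil$-actegories}

Let $W=\N[x]/(x^2)$ and $W^n=\N[x_1,\dots,x_n]/(x_ix_j\mid 1\le i,j\le n)$. A \textbf{Weil algebra} is a finite tensor product of algebras $W^n$. With unital semiring homomorphisms these form the monoidal category $\Weil$. We write $\eta_A:\N\to A$ for the unit, and we name the morphisms
\[
p:W\to\N,\ x\mapsto0;\qquad +:W^2\to W,\ x_1,x_2\mapsto x;\qquad \ell:W\to W\otimes W,\ x\mapsto x\otimes x .
\]
Additively, a Weil algebra $A$ is the free commutative monoid on its nonzero monomials, and each monomial other than $1$ squares to zero. An element $a\in A$ with $a^2=0$ defines a morphism
\[
\hat a:W\to A,\qquad x\mapsto a .
\]
The \textbf{tangent pullbacks} are the following squares, tensored on the left with any Weil algebra. Here $\nu(x_1)=x\otimes x$ and $\nu(x_2)=1\otimes x$.
\[
\begin{tikzcd}
W^{m+n}\ar[r]\ar[d]&W^n\ar[d]\\ W^m\ar[r]&\N
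\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
W^2\ar[r,"\nu"]\ar[d]&W\otimes W\ar[d,"1\otimes p"]\\ \N\ar[r,"\eta_W"']&W
\end{tikzcd}
\]

\begin{theorem}[{\cite[Theorem 14.1]{Leu}}]\label{thm:leung}
A tangent structure on $\X$ is equivalent to a strong monoidal functor $\Weil\to\mathrm{End}(\X)$, written $A\mapsto T_A$ and $f\mapsto T_f$, that sends the tangent pullbacks to pointwise pullbacks. The tangent functor is $T=T_W$. Its projection, zero section, addition and vertical lift are $T_p$, $T_{\eta_W}$, $T_+$ and $T_\ell$.
\end{theorem}

Differential functors are defined in terms of this action, so we take it as our description of a tangent category $\X$, fixed from now on. Thus $T_\N=1$, $T_{A\otimes B}=T_AT_B$, and $T_{W^n}X$ is the $n$-fold pullback of $T_p:TX\to X$. We write $z_A=T_{\eta_A}$ and $z=z_W$, keeping the symbol $0$ for neutral elements.

A limit cone is \textbf{stable} if every $T_A$ preserves it. It is equivalent to ask that every power $T^k$ preserve it. Indeed, if the powers of $T$ preserve a limit cone $K$, then $T^kT_{W^n}K$ is, vertex by vertex, the $n$-fold pullback of $T^{k+1}K$ over $T^kK$. Limits commute with limits, so $T_{W^n}K$ is again a limit cone preserved by the powers of $T$. Every $T_A$ is a composite of functors $T_{W^n}$.

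\subsection{Differential bundles}

An \textbf{additive bundle} is a map $q:E\to M$ with finite pullback powers, together with a commutative monoid structure $\sigma:E_2\to E$, $\zeta:M\to E$ in $\X/M$. For each $u:Z\to M$, the maps $Z\to E$ over $u$ then form a commutative monoid $E(u)$. A pair $h:E\to E'$, $g:M\to M'$ with $q'\circ h=g\circ q$ is an \textbf{additive morphism} if it preserves $\sigma$ and $\zeta$. For fixed $g$, these maps $h$ form a submonoid $\Hom_g(E,E')$ of $E'(g\circ q)$. Composition of additive morphisms is additive in each variable.

We call the bundle \textbf{stable} if its pullback powers are stable. Then $T_Aq:T_AE\to T_AM$ is an additive bundle under $T_A\sigma$ and $T_A\zeta$, and \emph{sums of maps into $T_AE$ will always be formed in this bundle}. The functors $T_A$ preserve sums and additive morphisms of stable bundles. By naturality each $T_f:T_AE\to T_BE$ is an additive morphism. We put
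\[
L_A=\Hom_{z_A}(E,T_AE).
\]

\begin{definition}[{\cite[Definition 2.3]{CC18}}]\label{def:bundle}
A \textbf{lift} on a stable additive bundle is a map $\lambda:E\to TE$ such that
\begin{enumerate}[label=(L\arabic*)]
\item $\lambda\in L_W$;
\item $(\lambda,\zeta)$ is an additive morphism from $q$ to the tangent bundle $T_p:TE\to E$;
\item $T\lambda\circ\lambda=T_\ell\circ\lambda$.
\end{enumerate}
It is \textbf{universal} if the square
\begin{equation}\label{eq:univ}
\begin{tikzcd}
E_2\ar[r,"\mu"]\ar[d]&TE\ar[d,"Tq"]\\ M\ar[r,"z"']&TM
\end{tikzcd}
\qquad\qquad \mu=z\circ\pi_0+\lambda\circ\pi_1,
\end{equation}
is a stable pullback. A \textbf{differential bundle} is a stable additive bundle with a universal lift. It is a \textbf{differential object} if $M$ is terminal. A pair $(h,g)$ with $q'\circ h=g\circ q$ is \textbf{linear} if $Th\circ\lambda=\lambda'\circ h$.
\end{definition}

Differential bundles form categories $\DBun_\add(\X)$ and $\DBun_\lin(\X)$, with additive and with linear morphisms. The differential objects span full subcategories $\DObj_\add(\X)$ and $\DObj_\lin(\X)$.

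\begin{lemma}[{\cite[Proposition 2.16]{CC18}}]\label{lem:linadd}
A linear morphism of differential bundles is additive.
\end{lemma}
\begin{proof}
Composing $Th\circ\lambda=\lambda'\circ h$ with $T_p$ on the left and $\zeta$ on the right gives $h\circ\zeta=\zeta'\circ g$. For $e,e'\in E(u)$, axiom (L2) and naturality of $T_+$ give
\[
\lambda'\circ h\circ(e+e')=Th\circ T_+\circ\langle\lambda\circ e,\lambda\circ e'\rangle=T_+\circ\langle\lambda'\circ h\circ e,\lambda'\circ h\circ e'\rangle=\lambda'\circ(h\circ e+h\circ e').
\]
The map $\mu'$ is monic, being a pullback of the split monomorphism $z$. So $\lambda'=\mu'\circ\langle\zeta'\circ q',1\rangle$ is monic and can be cancelled.
\end{proof}

\subsection{Differential functors}

The category $\Nb$ has objects $\N^k$ for $k\ge0$, and its morphisms are matrices over $\N$. The object $\N^0$ is terminal. The monomial basis makes each Weil algebra an object of $\Nb$, and $\Weil$ acts on $\Nb$ by $V\mapsto A\otimes V$. We identify an element $v\in V$ with the morphism $\N\to V$ sending $1$ to $v$.

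Call a functor $F:\Nb\to\X$ a \textbf{model} if it preserves pullbacks over $\N^0$, and a \textbf{stable model} if every $T_A\circ F$ is a model.

\begin{definition}[{\cite[Definitions 4.3 and 4.8]{Sch}}]\label{def:functor}
A \textbf{lineator} on $F$ is a family of maps $\alpha_{A,V}:F(A\otimes V)\to T_AF(V)$, natural in $V\in\Nb$, such that for all $A$, $B$ and $f:A\to B$ in $\Weil$
\begin{enumerate}[label=(A\arabic*)]
\item $T_f\circ\alpha_{A,V}=\alpha_{B,V}\circ F(f\otimes V)$;
\item $\alpha_{\N,V}=1$;
\item $T_A(\alpha_{B,V})\circ\alpha_{A,B\otimes V}=\alpha_{A\otimes B,V}$.
\end{enumerate}
It is \textbf{Cartesian} if the naturality squares of each $\alpha_{A,-}$ are stable pullbacks. A \textbf{(lax) differential functor} is a stable model with a Cartesian lineator. It is \textbf{strong} if $F(\N^0)$ is terminal. A natural transformation $\varphi:F\Rightarrow F'$ between functors with lineators is \textbf{linear} if
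\[
T_A\varphi_V\circ\alpha_{A,V}=\alpha'_{A,V}\circ\varphi_{A\otimes V}\qquad\text{for all $A$ and $V$.}
\]
\end{definition}

Differential functors form categories $\DiffFun(\Nb,\X)$ and $\DiffFun_\lin(\Nb,\X)$, with all natural transformations and with the linear ones. A superscript ``strong'' denotes the full subcategory of strong functors.

\section{Evaluating a differential functor}

We first describe models, and then their lineators, by what they do at the object $\N$. Part (a) of the following lemma is the bundle version of the fact that $\Nb$ is the Lawvere theory of commutative monoids \cite{Law}.

\begin{lemma}\label{lem:models}~
\begin{enumerate}[label=(\alph*)]
\item Sending a model $F$ to $F(\N)\to F(\N^0)$ is an equivalence from models and natural transformations to additive bundles and additive morphisms. Every additive bundle $E$ is the value of a model $F_E$, and a model is stable if and only if its bundle is.
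\item Let $F$ and $G$ be models with bundles $E\to M$ and $E'\to M'$. Let $g:M\to M'$ and $A\in\Nb$. Natural transformations $\beta:F(A\otimes-)\Rightarrow G$ with $\beta_{\N^0}=g$ correspond bijectively to monoid homomorphisms
\[
A\to\Hom_g(E,E'),\qquad a\mapsto\beta_\N\circ F(a).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A model $F$ preserves finite products as a functor into $\X/F(\N^0)$. It therefore sends the commutative monoid $\N$ to an additive bundle $E$, and $F(\N^k)$ is the pullback power $E_k$. This also proves the claim about stability. Each component of a matrix is a sum of projections, so $F$ of a matrix acts on $E(u)^k$ by matrix multiplication.

Conversely, matrices over $\N$ act on tuples in any commutative monoid, compatibly with matrix products and with homomorphisms. By the Yoneda lemma, an additive bundle $E$ therefore defines a model $F_E$ with $F_E(\N^k)=E_k$, and an additive morphism between the bundles of two models extends to a natural transformation. Any natural transformation commutes with the projections, $\sigma$ and $\zeta$. So its components at $\N$ and $\N^0$ determine it and form an additive morphism.

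(b) Let $A=\N^k$. Then $F(A\otimes-)$ is a model whose bundle is $E_k\to M$, with componentwise addition. By (a), giving $\beta$ amounts to giving $\beta_\N\in\Hom_g(E_k,E')$. Since $E(u)^k$ is also the coproduct of $k$ copies of $E(u)$, these are the maps $\beta_\N=\sum_ih_i\circ\pi_i$ for unique $h_i\in\Hom_g(E,E')$. Finally, $\beta_\N\circ F(a)=\sum_ia_ih_i$.
\end{proof}

\begin{definition}
A \textbf{scalar multiplication} on a stable additive bundle is a family of additive monoid homomorphisms $A\to L_A$, $a\mapsto[a]$, one for each Weil algebra, such that for all $a\in A$, $b\in B$ and $f:A\to B$
\begin{enumerate}[label=(S\arabic*)]
\item $T_f\circ[a]=[f(a)]$;
\item $[1]=1_E$ for the element $1\in\N$;
\item $T_A[b]\circ[a]=[a\otimes b]$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:lineators}
For a stable model $F$, the formula $[a]=\alpha_{A,\N}\circ F(a)$ is a bijection between lineators on $F$ and scalar multiplications on its bundle. A natural transformation $\varphi$ between two stable models with lineators is linear if and only if $h=\varphi_\N$ satisfies
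\begin{equation}\label{eq:lin}
T_Ah\circ[a]=[a]'\circ h\qquad\text{for all $A$ and all $a\in A$.}
\end{equation}
\end{proposition}
\begin{proof}
Axiom (A2), together with (A1) for $f=\eta_A$, forces $\alpha_{A,\N^0}=z_A$. By Lemma \ref{lem:models}(b), natural transformations $\alpha_A:F(A\otimes-)\Rightarrow T_AF$ with this component correspond to homomorphisms $A\to L_A$.

Each of (A1)--(A3) equates two natural transformations of the kind treated in Lemma \ref{lem:models}(b), and their components at $\N^0$ agree. So each axiom holds if and only if it holds at $V=\N$ after precomposition with the maps $F(a)$. This turns (A1) into (S1) and (A2) into (S2). For (A3) it suffices to use the generators $a\otimes b$ of $A\otimes B$. Naturality of $\alpha_A$ with respect to $b:\N\to B$ gives
\[
T_A(\alpha_{B,\N})\circ\alpha_{A,B}\circ F(a\otimes b)=T_A(\alpha_{B,\N})\circ T_AF(b)\circ\alpha_{A,\N}\circ F(a)=T_A[b]\circ[a],
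\]
so (A3) turns into (S3).

The linearity condition is tested in the same way. It holds at $\N^0$ by naturality of $z_A$, and it turns into \eqref{eq:lin} because $\varphi_A\circ F(a)=F'(a)\circ h$.
\end{proof}

\section{Inducing a lineator from a lift}

Fix a stable additive bundle. Given a lift $\lambda$ and an element $a\in A$ with $a^2=0$, put
\[
\lambda_a=T_{\hat a}\circ\lambda\in L_A .
\]
Then $\lambda_x=\lambda$, and $T_f\circ\lambda_a=\lambda_{f(a)}$ for every $f:A\to B$, since $f\circ\hat a=\widehat{f(a)}$. The next lemma is the key step of the proof.

\begin{lemma}\label{lem:key}
We have $\lambda_0=0$, and $\lambda_{a+b}=\lambda_a+\lambda_b$ whenever $(a+b)^2=0$.
\end{lemma}
\begin{proof}
By (L2), $T_p\circ\lambda=\zeta\circ q$ is the zero of $L_\N$. Since $\hat0=\eta_A\circ p$, it follows that $\lambda_0=0$.

Coefficients in $\N$ cannot cancel, so $(a+b)^2=0$ implies $a^2=ab=b^2=0$. Hence there is a morphism $f:W^2\to A$ with $f(x_1)=a$ and $f(x_2)=b$. As $T_f$ is additive, it suffices to prove
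\[
\lambda_{x_1+x_2}=\lambda_{x_1}+\lambda_{x_2}:E\to T_{W^2}E .
\]
The target is the pullback $TE\times_ETE$. Each of its two projections sends the left side to $\lambda_x$ and the right side to $\lambda_x+\lambda_0=\lambda_x$.
\end{proof}

\begin{proposition}\label{prop:lifts}
The formula $\lambda=[x]$ is a bijection between scalar multiplications and lifts. Its inverse is given on the monomial basis of $A$ by
\begin{equation}\label{eq:monomials}
[1]=z_A,\qquad [m]=\lambda_m\quad(m\neq1).
\end{equation}
\end{proposition}
\begin{proof}
Start with a scalar multiplication and put $\lambda=[x]$. Axiom (L1) holds by definition, and (L3) holds because
\[
T[x]\circ[x]=[x\otimes x]=T_\ell\circ[x].
\]
For (L2) we have $T_p\circ\lambda=[0]=\zeta\circ q$, and (L1) gives $\lambda\circ\zeta=T\zeta\circ z=z\circ\zeta$. For $e,e'\in E(u)$, the map $[x_1]\circ e+[x_2]\circ e'$ into $T_{W^2}E$ has projections $\lambda\circ e$ and $\lambda\circ e'$ by (S1). Applying $T_+$ to it gives
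\[
T_+\circ\langle\lambda\circ e,\lambda\circ e'\rangle=[x]\circ e+[x]\circ e'=\lambda\circ(e+e').
\]
So $\lambda$ is a lift. Moreover (S2), and (S1) for $\eta_A$ and $\hat m$, force \eqref{eq:monomials}. Hence $\lambda$ determines the scalar multiplication.

Now start with a lift and extend \eqref{eq:monomials} additively. Then $[x]=\lambda$, and (S2) holds. If $a^2=0$, then $a$ is a sum of monomials other than $1$, and every partial sum squares to zero. So Lemma \ref{lem:key} gives
\[
[a]=\lambda_a\qquad\text{whenever }a^2=0 .
\]
Both sides of (S1) are additive in $a$, so we check it on monomials. We have $T_f\circ z_A=z_B$, and for $m\ne1$ we have $T_f\circ[m]=\lambda_{f(m)}=[f(m)]$ because $f(m)^2=0$.

Both sides of (S3) are additive in $a$ and in $b$, so we again check monomials. For $b=1$ the equation is (S1) for $A\otimes\eta_B$. For $a=1$ it is (S1) for $\eta_A\otimes B$, since $T_A[b]\circ z_A=z_A\circ[b]$. For monomials $m,n\neq1$, naturality of $T_{\hat m}$ and (L3) give
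\[
T_A[n]\circ[m]=T_A(T_{\hat n})\circ T_A\lambda\circ T_{\hat m}\circ\lambda
=T_{\hat m\otimes\hat n}\circ T\lambda\circ\lambda
=T_{\hat m\otimes\hat n}\circ T_\ell\circ\lambda=[m\otimes n].\qedhere
\]
\end{proof}

Propositions \ref{prop:lineators} and \ref{prop:lifts} show that lineators on a stable model correspond bijectively to lifts on its bundle. Let $\pr_m:F(A)\to E$ be the projection indexed by the monomial $m$. The lineator belonging to $\lambda$ is then given by
\begin{equation}\label{eq:alpha}
\alpha_{A,\N}=z_A\circ\pr_1+\sum_{m\neq1}T_{\hat m}\circ\lambda\circ\pr_m .
\end{equation}
In particular $\alpha_{W,\N}$ is the map $\mu$ of \eqref{eq:univ}.

\section{Establishing the equivalence}

It remains to compare the two pullback conditions. For a stable model with a lineator, let $S(A,V)$ be the naturality square of $\alpha_{A,-}$ at $V\to\N^0$:
\[
\begin{tikzcd}
F(A\otimes V)\ar[r,"\alpha_{A,V}"]\ar[d]&T_AF(V)\ar[d]\\ M\ar[r,"z_A"']&T_AM.
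\end{tikzcd}
\]
By \eqref{eq:alpha}, $S(W,\N)$ is the universality square \eqref{eq:univ}.

\begin{proposition}\label{prop:cartesian}
A lineator on a stable model is Cartesian if and only if its lift is universal.
\end{proposition}
\begin{proof}
If $\alpha$ is Cartesian, then $S(W,\N)$ is a stable pullback. The converse has three steps.

\emph{Step 1. If $S(A,\N)$ is a stable pullback, so is every naturality square of $\alpha_{A,-}$.} The square $S(A,\N^0)$ has identities as its vertical maps. Since $F$ is a stable model, each corner of $S(A,\N^k)$ is the stable $k$-fold pullback of the corresponding corner of $S(A,\N)$ over that of $S(A,\N^0)$. Limits commute with limits, so $S(A,\N^k)$ is a stable pullback. The naturality square at any $V\to V'$, stacked on $S(A,V')$, gives $S(A,V)$. It is therefore a stable pullback by the pasting lemma.

\emph{Step 2. If $S(W,\N)$ is a stable pullback, so is $S(W^n,\N)$.} The square $S(\N,\N)$ has identities as its horizontal maps. Each corner of $S(W^n,\N)$ is the stable $n$-fold pullback of the corresponding corner of $S(W,\N)$ over that of $S(\N,\N)$. In the right column these are tangent pullbacks. In the upper left corner, $E_{n+1}$ is the $n$-fold pullback of $\pi_0:E_2\to E$. Again limits commute with limits.

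\emph{Step 3. If $S(A,\N)$ and $S(B,\N)$ are stable pullbacks, so is $S(A\otimes B,\N)$.} By (A3), this square is $S(A,B)$ pasted with $T_AS(B,\N)$. The first is a stable pullback by Step 1, and the second by hypothesis.

Every Weil algebra is a tensor product of algebras $W^n$, so the three steps prove the converse.
\end{proof}

Let $\Eval(F,\alpha)$ be the bundle $F(\N)\to F(\N^0)$ with the lift $\alpha_{W,\N}\circ F(x)$, and let $\Eval(\varphi)=(\varphi_\N,\varphi_{\N^0})$. For a differential bundle $E$, let $\Ind(E)$ be the model $F_E$ with the lineator \eqref{eq:alpha}.

\begin{theorem}[{\cite[Theorem 6.3]{Sch}}]\label{thm:main}
For every tangent category $\X$, the assignments $\Eval$ and $\Ind$ give mutually pseudo-inverse equivalences
\[
\DBun_\add(\X)\simeq\DiffFun(\Nb,\X),\qquad \DBun_\lin(\X)\simeq\DiffFun_\lin(\Nb,\X).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:models}(a) and Propositions \ref{prop:lineators}, \ref{prop:lifts} and \ref{prop:cartesian}, $\Eval$ sends differential functors to differential bundles, $\Ind$ sends differential bundles to differential functors, and $\Eval(\Ind(E))=E$.

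In the additive case, $\Eval$ is fully faithful by Lemma \ref{lem:models}(a).

In the linear case, Lemma \ref{lem:linadd} and Proposition \ref{prop:lineators} reduce full faithfulness to the claim that an additive morphism $(h,g)$ satisfies \eqref{eq:lin} if and only if it is linear. Linearity is the case $a=x$ of \eqref{eq:lin}. Conversely, let $(h,g)$ be linear. Both sides of \eqref{eq:lin} are additive in $a$, they agree at $a=1$ by naturality of $z_A$, and at a monomial $m\neq1$ we have
\[
T_Ah\circ T_{\hat m}\circ\lambda=T_{\hat m}\circ Th\circ\lambda=T_{\hat m}\circ\lambda'\circ h .
\]
So in both cases $\Eval$ is fully faithful and surjective on objects. Hence $\Ind$ extends uniquely to a functor with $\Eval\circ\Ind=1$, and this functor is pseudo-inverse to $\Eval$.
\end{proof}

\begin{corollary}[{\cite[Corollary 6.4]{Sch}}]
The equivalences restrict to
\[
\DObj_\add(\X)\simeq\DiffFun^\strong(\Nb,\X),\qquad \DObj_\lin(\X)\simeq\DiffFun^\strong_\lin(\Nb,\X).
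\]
\end{corollary}
\begin{proof}
On both sides the condition is that $M=F(\N^0)$ be terminal.
\end{proof}

\section{Concluding remarks}

\subsection{Relation to Schwarz's proof}

The functors $\Eval$ and $\Ind$ are those of \cite{Sch}. For $\Ind$ this follows because a lineator is determined by its lift. Lemma \ref{lem:models}(a) collects facts that also appear in \cite[Section 5]{Sch}, and Step 3 of Proposition \ref{prop:cartesian} is the pasting argument of \cite[Proposition 5.8]{Sch}.

The simplification lies in the two bijections. They replace the recursive definition of the lineator, the naturality computations of \cite[Appendix A]{Sch}, and the verification of the bundle axioms in \cite[Proposition 4.5]{Sch}. The canonical flip never has to be considered. Beyond the action of Theorem \ref{thm:leung}, which is needed to state the result, we use no generating set for $\Weil$ and no extension of Garner's 2-equivalence. The bijections also give linear fullness between arbitrary differential functors, whereas the identity $\Eval\circ\Ind=1$ alone gives it only between induced ones.

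\subsection{Relation to other descriptions of the lift}

Reading the lift as multiplication by an infinitesimal is an idea from synthetic differential geometry, where \eqref{eq:alpha} corresponds to the polynomial expansion in the Kock--Lawvere axiom \cite{Kock}. Cockett and Cruttwell point out this reading in \cite{CC18}. MacAdam \cite{Mac22} develops it by treating lifts as coalgebras and differential bundles as models of an enriched sketch. He also describes involution algebroids by tangent functors out of $\Weil$ with a $T$-Cartesian structure map, which is the precedent for our stability condition on lineators. The characterizations in \cite{Mac21,Chi} go in a different direction, removing the addition from the data of a differential bundle.

\subsection{The role of stability}

Call a differential bundle or differential functor \textbf{weak} if the word ``stable'' is deleted from the condition on \eqref{eq:univ} or from the definition of a Cartesian lineator, respectively. These are the definitions as printed in \cite{Sch}. If $T$ preserves pullbacks, they agree with ours. In general the proof above yields the following.

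\begin{proposition}\label{prop:weak}
For both additive and linear morphisms, $\Eval$ is a fully faithful functor from weak differential functors to weak differential bundles. It is an equivalence onto the full subcategory of bundles for which all the squares $S(A,\N)$ are pullbacks. This subcategory contains every differential bundle.
\end{proposition}
\begin{proof}
Step 1 of Proposition \ref{prop:cartesian} remains valid with pullback squares in place of stable ones. So a stable model with a lineator is a weak differential functor exactly when all $S(A,\N)$ are pullbacks. The proof of Theorem \ref{thm:main} now applies, as its only other use of universality is Lemma \ref{lem:linadd}, which does not need stability. The last claim is Proposition \ref{prop:cartesian}.
\end{proof}

Thus differential bundles are among the values of weak differential functors, and these values are among the weak differential bundles. The appendix shows that both inclusions can be strict.

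\appendix
\section{Two examples concerning stability}\label{app}

Nothing in this appendix is used in the proof of Theorem \ref{thm:main}. For an element $a$ of a Weil algebra write $a=\varepsilon(a)+\bar a$, where $\varepsilon(a)\in\N$ is the constant term. Morphisms of Weil algebras respect this decomposition.

Let $\Y$ have as objects the pairs $(A,A^k)$, with $A$ a Weil algebra and $A^k$ the free $A$-module of rank $k\geq 0$. A morphism $(A,A^k)\to(B,B^l)$ consists of $f:A\to B$ in $\Weil$ and an $l\times k$ matrix $X$ over $B$, acting by $v\mapsto Xf(v)$. Let $\Weil$ act by $T_C(A,V)=(C\otimes A,C\otimes V)$. A square in $\Y$ is a pullback as soon as its two underlying squares of sets are. This applies to the tangent pullbacks, so $\Y$ is a tangent category. By the same criterion,
\[
F(V)=(\N,V),\qquad \alpha_{A,V}=(\eta_A,1):(\N,A\otimes V)\to(A,A\otimes V)
\]
define a differential functor. Its bundle is $E=(\N,\N)\to M=(\N,0)$.

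Let $P:\Y\to\mathrm{Set}$ be a functor preserving the tangent pullbacks at every object. Form $\Y_P$ by adjoining an object $Z$ with
\[
\Hom(Z,Y)=P(Y),\qquad\Hom(Y,Z)=\emptyset,\qquad\Hom(Z,Z)=\{1\}\qquad(Y\in\Y).
\]
Put $T_CZ=Z$, let each $T_f$ be the identity at $Z$, and put $T_C(y)=z_C\circ y$ for $y:Z\to Y$. This extends the action, because $z_C$ is natural, $T_f\circ z_C=z_{C'}$ for $f:C\to C'$, and $z_C\circ z_{C'}=z_{C\otimes C'}$. A pullback in $\Y$ remains one in $\Y_P$ exactly when $P$ preserves it. Hence $\Y_P$ is a tangent category, and $\alpha$ is still a lineator on $F:\Nb\to\Y_P$.

\begin{example}[A weak differential functor whose lift is not universal]\label{ex:one}
The functor $Q(A,V)=A\times V$ preserves all the pullbacks considered above. Take the subfunctor
\[
P(A,A^k)=\{(a,v)\mid \bar a=0\ \text{ or }\ \varepsilon(v)=0\in\N^k\}.
\]
It preserves one of these pullbacks provided that each element of $Q\setminus P$ at the vertex is sent outside $P$ by some projection. For a tangent pullback, the projections preserve $\varepsilon(v)$ and jointly detect $\bar a\ne0$. For the pullback powers $T_CE_k$, they preserve $a$ and jointly detect $\varepsilon(v)\neq0$. For $S(A,\N)$ the vertex is $(\N,A)$, where $P=Q$. So $(F,\alpha)$ is a weak differential functor into $\Y_P$.

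The vertex of $TS(W,\N)$ is $(W,W\otimes W)$, with $W$ acting on the first tensor factor. The element $(x,1\otimes x)$ is not in $P$, since $1\otimes x$ is a basis vector of this module. Its projections $(x\otimes1,1\otimes x)\in Q(T^2E)$ and $(x,0)\in Q(TM)$ both lie in $P$. Hence $T$ does not preserve the universality square in $\Y_P$.
\end{example}

\begin{example}[A weak differential bundle that comes from no weak differential functor]\label{ex:two}
Order each Weil algebra coefficientwise, and put
\[
K(A)=\{(a,t)\in A\times A\mid t\le\bar a^{\,2}\},\qquad b\cdot(a,t)=(ba,\varepsilon(b)t).
\]
This is an $A$-module, because $(\bar a+\bar a')^2\ge\bar a^{\,2}+\bar a'^{\,2}$ and $\overline{ba}\ge\varepsilon(b)\bar a$. Morphisms of Weil algebras are monotone, so they induce semilinear maps $K(f)$. Thus $P(A,A^k)=K(A)^k$ is a functor, on which $(f,X)$ acts by $w\mapsto X\cdot K(f)(w)$.

The projections of a tangent pullback jointly reflect the order, so $P$ preserves the tangent pullbacks. It preserves the pullback powers $T_CE_k$ by construction. It preserves $S(W,\N)$ because $P(M)$ and $P(TM)$ are singletons and $P(\mu)$ is the bijection from $K(\N)^2=\N^2$ to $K(W)=W\times\{0\}$. So $E$ is a weak differential bundle in $\Y_P$.

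Suppose $E$ were isomorphic, even just as an additive bundle, to the value of a weak differential functor. That functor's square $S(W\otimes W,\N)$ would give a morphism $E_4\to T^2E$ inducing a bijection $K(\N)^4\to K(W\otimes W)$, since $P(M)$ and $P(T^2M)$ are singletons. But every morphism $E_4\to T^2E$ has only elements with $t=0$ in its image, whereas $K(W\otimes W)$ contains $(x\otimes1+1\otimes x,\ x\otimes x)$.
\end{example}

By Example \ref{ex:one}, $\Eval$ need not land in differential bundles if stability is required of the bundles only. By Example \ref{ex:two}, it need not be essentially surjective if stability is not required of the bundles.

\end{document}
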